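\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{task}{Task}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\IS}{\operatorname{IS}}
\newcommand{\OPT}{\operatorname{OPT}}

\title{A Short Proof that Strategizing against Hedge is Intractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent who knows her opponent's learning algorithm can plan her actions so as to steer it. Assos, Dagan and Rajaraman showed that such planning is hard when the opponent runs Hedge, also called Multiplicative Weights Update (MWU). Unless $\mathsf{P}=\mathsf{NP}$, there is a constant $c>0$ such that no polynomial-time optimizer always comes within $cT$ of the best reward over $T$ rounds.

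We give a short proof of this theorem by a reduction from the constant-gap Independent Set problem. In our game the optimizer's reward depends only on the learner's action, and one charging argument bounds it in each round separately. The proof covers all the learning rates and game sizes of the original theorem. It also gives every constant $c<2$, which is optimal for rewards in $[-1,1]$.
\end{abstract}

\section{Introduction}

Participants in repeated interactions often leave their decisions to online learning algorithms, and this makes their behavior predictable. A seller can exploit a buyer who learns how to bid \citep{braverman2018}, and a principal can exploit an agent who learns how to respond to contracts \citep{guruganesh2024}. Both are interactions between a \emph{learner}, who follows a known algorithm, and an \emph{optimizer}, who plans against it. They lead to a basic computational question:
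\begin{center}
\emph{Can the optimizer efficiently find a near-optimal plan in an arbitrary game?}
\end{center}
In the standard model, the two agents play a finite game for $T$ rounds. The optimizer has action set $\cA$ and reward function $A$, and the learner has action set $\cB$ and reward function $B$. The learner runs Hedge \citep{littlestone1994,freund1997}, the canonical no-regret algorithm, which weights each action exponentially by its past reward.

\citet{assos2025} answered the question negatively, even for an optimizer who may lose a small constant per round. Their proof, like the later one of \citet{su2026}, builds a game in which the optimizer is meant to follow a schedule with several phases. Most of the work goes into showing that she gains little by reordering or interleaving those phases. In this paper we use a game with no phases, so that this work disappears.

\subsection{Our Contribution}

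Write $R(\bx)$ for the total reward that a sequence $\bx=(\bx(1),\dots,\bx(T))$ earns against Hedge, and $\OPT$ for its maximum over sequences of pure actions. Section~\ref{sec:prelim} has the formal definitions.

\begin{task}\label{task}
The input is a horizon $T$ and the tables of $A,B\colon\cA\times\cB\to[-1,1]$. Output a sequence $\bx$ for which $R(\bx)$ is close to $\OPT$.
\end{task}

\begin{theorem}\label{thm:main}
Fix $\alpha,\beta\in(0,1]$ and $c\in(0,2)$, and let the learner run Hedge with learning rate $\eta=1/T^{1-\alpha}$. Unless $\mathsf{P}=\mathsf{NP}$, no algorithm for Task~\ref{task} runs in time polynomial in $T$ and guarantees
\[
R(\bx)\ge \OPT-cT
\]
for all sufficiently large $T$ and all games with $|\cA|,|\cB|\le T^\beta$. This holds even if the algorithm may output mixed strategies, written as rational vectors.
\end{theorem}

The main theorem of \citet{assos2025} is this statement for one small constant $c>0$. Its additional $o(T)$ term is absorbed by increasing $c$ slightly. The range $c<2$ cannot be enlarged, because every sequence has reward in $[-T,T]$.

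The idea of the proof is as follows. The optimizer plays vertices of a graph. The learner plays a vertex, an edge or a null action, and the optimizer is paid exactly when he plays a vertex. Every vertex is at most as likely as the null action, and every edge is at least as likely as its less likely endpoint. We give the learner many copies of each edge and of the null action. The vertices can then hold much of the probability only if many of them are pairwise non-adjacent. Conversely, by playing the vertices outside a large independent set, the optimizer drives the learner onto that set.

The only result we import is that the independence number is hard to approximate within constant factors, a textbook consequence of the PCP theorem. Both earlier proofs also start from PCP-based gap theorems.

\subsection{Related work}

\paragraph{Optimizing Against Learners in General Games}
\citet{deng2019} expressed optimal play against mean-based learners as a control problem, and left its solution open. \citet{assos2024} proved hardness for constant additive error against fictitious play. \citet{ahmadi2026} obtained error $T^a$, for every $a<1$, against an opponent who minimizes empirical risk.

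\paragraph{Earlier Proofs of Linear Hardness}
\citet{assos2025} reduce from $(1,2)$-TSP. They first treat a learner with a prescribed reward history, decomposing the frequently played edges into paths and cycles and joining these into a tour. A second reduction then removes the history.

\citet{su2026} give the simplest earlier proof that we know. They reduce from a gap version of Independent Set in which the large independent set contains a constant fraction of the vertices. Their optimizer has setup, activation and harvesting actions, and two kinds of learner actions serve as alarms. To bound the reward, they group the rounds into geometric ranges of the setup count, extract an independent set from each range, and sum the harvests over the ranges. Their theorem allows mixed outputs. It also covers all deterministic mean-based learners with a suitable polynomial rate, a wider class than ours.

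Our game shares with theirs the use of vertex, edge and null actions for the learner, and we too read an independent set off the optimizer's action counts. It has only one kind of optimizer action, however, and our upper bound never compares two different rounds.

\paragraph{Other Related Techniques}
\citet{overman2026} proves hardness for constant additive error against continuous-time replicator dynamics in rank-one games. There, too, the optimizer plays vertices, and her reward is essentially a function of the learner's current distribution. That function approximates the Motzkin--Straus quadratic form, and the resulting gap is not linear in the horizon. Duplicating learner actions in order to dilute Hedge's probabilities appears in the second reduction of \citet{assos2025}. Keeping the vertices that precede all their neighbors in an ordering is the device behind the usual proof of the Caro--Wei bound \citep{alon2016}.

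\section{Preliminaries}\label{sec:prelim}

In round $t\in[T]$ the optimizer plays $\bx(t)\in\Delta(\cA)$ and the learner plays $\by(t)\in\Delta(\cB)$. We write $\bx(a,t)$ and $\by(b,t)$ for the probabilities of individual actions, and identify a pure action with its point mass. The cumulative reward of a learner action $b$ before round $t$ is
\[
r(b,t)=\sum_{t'<t}\ \sum_{a\in\cA}\bx(a,t')\,B(a,b).
\]

\begin{definition}[Hedge/MWU learner]
Hedge with learning rate $\eta>0$ and no initial reward history plays\footnote{Our proofs are unchanged if the sums over $t'<t$, here and in the counts $N(v,t)$ below, also include $t'=t$.}
\[
\by(b,t)=\frac{\exp(\eta\, r(b,t))}{\sum_{b'\in\cB}\exp(\eta\, r(b',t))}.
\]
The optimizer's total reward against it is $R(\bx)=\sum_{t=1}^T\bx(t)^\top A\,\by(t)$.
\end{definition}

Hedge preserves the order of the cumulative rewards:
\begin{equation}\label{eq:monotone}
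r(b,t)\le r(b',t)\quad\Longrightarrow\quad \by(b,t)\le\by(b',t).
\end{equation}

\subsection{Reduction Source: Independent Set}

Let $\IS(G)$ be the largest size of an independent set in a simple graph $G$.

\begin{theorem}[\citealp{feige1996,arorasafra1998,almss1998}]\label{thm:gap}
For every fixed integer $C\ge2$, it is $\mathsf{NP}$-hard, given a graph $G$ and a positive integer $s$, to distinguish $\IS(G)\le s$ from $\IS(G)\ge Cs$.
\end{theorem}

We recall how this form follows from the PCP theorem. For some constant $\theta<1$, it is $\mathsf{NP}$-hard to distinguish satisfiable 3-CNF formulas with $m$ clauses from those in which at most $\theta m$ clauses can be satisfied at once. The standard reduction from 3-SAT gives a graph with independence number $m$ in the first case and at most $\theta m$ in the second. Taking the $\ell$-th lexicographic power of a graph raises its independence number to the power $\ell$. Choose a constant $\ell$ with $\theta^\ell\le1/C$, and put $s=\lfloor m^\ell/C\rfloor$.

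\section{Lower bound against MWU}

We describe the game, bound the optimizer's reward from above and from below, and deduce Theorem~\ref{thm:main}.

\subsection{Structure of the reduction}\label{sec:game}

Let $G=(V,E)$ be a graph with $n$ vertices and at least one edge, and let $k\in[n]$. The optimizer's action set is $\cA=V$. The learner's action set $\cB$ consists of
\begin{itemize}
\item one action for each vertex $v\in V$,
\item $k$ copies of each edge $e\in E$, and
\item $k$ copies of a null action $\bot$.
\end{itemize}
Thus $|\cB|=n+k(|E|+1)\le n^3$. When the optimizer plays $a\in V$, the rewards are
\[
\begin{array}{c|ccc}
 & b=v & b=e & b=\bot\\ \hline
A(a,b) & 1 & 0 & 0\\[2pt]
B(a,b) & -\mathbb{I}(a=v) & -\tfrac12\,\mathbb{I}(a\in e) & 0
\end{array}
\]
The optimizer's reward in round $t$ is therefore $p(t)=\sum_{v\in V}\by(v,t)$, the probability that the learner plays a vertex. Let $N(v,t)=\sum_{t'<t}\bx(v,t')$ count how often she has played $v$. The learner's cumulative rewards are
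\begin{equation}\label{eq:scores}
r(v,t)=-N(v,t),\qquad
r(\{u,v\},t)=-\frac{N(u,t)+N(v,t)}{2},\qquad
r(\bot,t)=0.
\end{equation}
Copies of an action have equal probability. We write $\by(e,t)$ and $\by(\bot,t)$ for the probability of a single copy.

\subsection{Proof of Theorem~\ref{thm:main}}

We first show that a single profitable round reveals a large independent set.

\begin{definition}
In round $t$, list the vertices in nondecreasing order of $N(v,t)$, breaking ties by index. Let $I(t)$ be the set of vertices that come before all of their neighbors.
\end{definition}

The set $I(t)$ omits the later endpoint of every edge, so it is independent. It contains the first vertex of the list, so it is nonempty.

\begin{lemma}[Upper bound for every optimizer]\label{lem:upper}
For every sequence of pure or mixed strategies and every round $t$,
\[
p(t)\le\frac{|I(t)|}{|I(t)|+k}.
\]
\end{lemma}

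\begin{proof}
We charge each vertex to an action that is at least as likely, using \eqref{eq:monotone} and \eqref{eq:scores}. If $v\in I(t)$, then $r(v,t)\le0$ gives $\by(v,t)\le\by(\bot,t)$. If $v\notin I(t)$, choose a neighbor $u$ that comes before $v$. Then $N(u,t)\le N(v,t)$, which gives $\by(v,t)\le\by(\{u,v\},t)$. An edge is charged at most once, since only its later endpoint can choose it. Hence
\[
p(t)\ \le\ |I(t)|\,\by(\bot,t)+\sum_{e\in E}\by(e,t)
\ \le\ |I(t)|\Big(\by(\bot,t)+\sum_{e\in E}\by(e,t)\Big)
\ =\ |I(t)|\cdot\frac{1-p(t)}{k}.
\]
The equality holds because the actions other than vertices are the $k$ copies of $\bot$ and of each edge. Rearranging proves the lemma.
\end{proof}

Next, we show that an optimizer who knows a maximum independent set essentially attains this bound.

\begin{lemma}[Lower bound for the best optimizer]\label{lem:lower}
If $0<\eta\le1$, then
\[
\OPT\ge\frac{\IS(G)}{\IS(G)+k}\,T-\frac{4n^4}{\eta}.
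\]
\end{lemma}

\begin{proof}
Let $I$ be a maximum independent set, and put $\rho=|I|/(|I|+k)$. The optimizer cycles through the vertices of $V\setminus I$, a set that contains an endpoint of every edge.

Consider a round $t$ with $jn<t\le(j+1)n$, where $j\ge0$ is an integer. Every vertex outside $I$ has already been played at least $j$ times. By \eqref{eq:scores}, the vertices of $I$ and the $k$ null actions have cumulative reward $0$, and all other actions have cumulative reward at most $-j/2$. Hedge's denominator is at least $1$, so these other actions have total probability at most $n^3e^{-\eta j/2}$. The remaining probability is split equally among the vertices of $I$ and the null actions. Therefore $p(t)\ge\rho-n^3e^{-\eta j/2}$. Summing over rounds,
\[
\OPT\ \ge\ \rho T-n^4\sum_{j\ge0}e^{-\eta j/2}
\ =\ \rho T-\frac{n^4}{1-e^{-\eta/2}}
\ \ge\ \rho T-\frac{4n^4}{\eta},
\]
where the last step uses $1-e^{-z}\ge z/2$ for $z\in[0,1]$.
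\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that an algorithm with error $cT$ exists. Replacing our matrix $A$ by the $\pm1$ matrix $2A-1$ leaves the learner's play unchanged and doubles $\OPT-R(\bx)$. So we also have an algorithm with error $cT/2$ for the games of Section~\ref{sec:game}. Fix integers $q\ge2$ and $d$ such that
\[
\frac{q-1}{q+1}>\frac c2
\qquad\text{and}\qquad
d\ge\frac{5}{\min\{\alpha,\beta\}}.
\]

Let $(G,s)$ be an instance of Theorem~\ref{thm:gap} with $C=q^2$. We may assume that $G$ has an edge, that $q^2s\le n$, and that $n$ exceeds any fixed constant, since other instances are easy. Build the game with $k=qs$ and take the horizon $T=n^d$.\footnote{The horizon determines $\eta$, and the reduction never computes with $\eta$. If one wants $\eta$ written in the input, then for rational $\alpha$ one can choose $d$ with $d\alpha$ integral, which makes $1/\eta$ an integer.} Each player has at most $n^3\le T^\beta$ actions. Run the algorithm, compute $I(1),\dots,I(T)$ from its output $\bx$, and accept if one of these sets has more than $s$ vertices. This takes time polynomial in $n$.

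If $\IS(G)\le s$, we reject, because each $I(t)$ is independent.

Suppose instead that $\IS(G)\ge q^2s=qk$. Since $1/\eta=T/T^{\alpha}\le T/n^5$, Lemma~\ref{lem:lower} gives, for large $n$,
\[
\frac{R(\bx)}{T}\ \ge\ \frac{q}{q+1}-\frac4n-\frac c2\ >\ \frac1{q+1}\ =\ \frac{s}{s+k}.
\]
Some round therefore has $p(t)>s/(s+k)$. By Lemma~\ref{lem:upper}, $|I(t)|>s$ in that round, and we accept. We have solved the problem of Theorem~\ref{thm:gap} in polynomial time, so $\mathsf{P}=\mathsf{NP}$.
\end{proof}

\subsection{A comment on other learners}

The proof uses little about Hedge. Consider any learner whose mixed strategy is determined by the past reward vectors and satisfies \eqref{eq:monotone}. Suppose that it is also mean-based \citep{braverman2018} at a polynomial rate: for some $\delta\in(0,1]$ and all large $T$, an action whose cumulative reward trails the best by at least $T^{1-\delta}$ has probability at most $T^{-\delta}$. Fictitious play with uniform tie-breaking is one example.

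Lemma~\ref{lem:upper} holds for such a learner as written. In the proof of Lemma~\ref{lem:lower}, after $n\lceil2T^{1-\delta}\rceil$ rounds, every action other than the vertices of $I$ and the null actions has probability at most $T^{-\delta}$. The total reward thus falls short of $\rho T$ by at most
\[
n\lceil2T^{1-\delta}\rceil+n^3T^{1-\delta}\le4n^4T^{1-\delta}.
\]
This is the bound used above, with $\delta$ in place of $\alpha$. So Theorem~\ref{thm:main} holds for this learner too, for every $c<2$.

\section{Conclusion and future questions}

Planning against Hedge is hard even when the optimizer's only goal is to keep the learner inside a given set of actions. Unless $\mathsf{P}=\mathsf{NP}$, no efficient optimizer improves on the trivial worst-case error $2T$ by a constant factor. Two questions are left open by our argument. It relies on \eqref{eq:monotone}, which a general mean-based learner may violate among nearly tied actions. Does hardness for every $c<2$ extend to the whole class treated by \citet{su2026}? Also, all the proofs of linear hardness that we know take their gap from the PCP theorem. Is there a comparably short reduction from an exact $\mathsf{NP}$-complete problem?

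\end{document}
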